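\documentclass[10pt,aps,prd,amsmath,amssymb]{revtex4}
\allowdisplaybreaks
\newcommand{\bx}{\mathbf x}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\begin{document}

\title{Displacement- and laser-noise-free gravitational-wave detection\\
with five platforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe a gravitational-wave (GW) detector made of five platforms at the vertices of a rectangular pyramid, with cavities pumped by one laser. A combination of four dark-port signals cancels exactly the laser noise and all displacements of the platforms. Its low-frequency response is quadratic in the frequency $\Omega$, proportional to the volume of the pyramid, and resonantly enhanced. The earlier optical schemes with this response need either six platforms or a noiseless phase reference. We prove that four platforms never suffice for broadband detection. We also prove that the best response of any such detector in a box with sides $L_1\ge L_2\ge L_3$ is of order $\Omega^2L_1L_2L_3+\Omega^3L_1^3L_2$. The pyramid reaches this order for every shape of the box, including a thin layer at the Earth's surface and a single tunnel.
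\end{abstract}

\maketitle

\section{Introduction}

Seismic noise, suspension thermal noise and radiation pressure all limit laser GW detectors by moving the test masses. Kawamura and Chen \cite{KC} observed that this motion affects light only at the masses, while a GW acts along the whole path, so that the two can be separated. They later required a displacement-noise-free interferometer (DFI) to cancel also an arbitrary error in the clock, or laser phase, of every mass \cite{CK}. We use the term DFI in this strict sense.

Chen and Kawamura showed that a collinear DFI has no GW signal. They found a planar DFI with five masses and response proportional to $\Omega^3$ \cite{CK}. In three dimensions their count of signals and noises guarantees a noise-free channel for six or more masses. The six-mass octahedron has response proportional to $\Omega^2$ \cite{Chen}. It has been tested in the laboratory \cite{Kokeyama} and proposed for space \cite{OGO}. References \cite{CK,Chen} announce that the exponents 3 and 2 are optimal, but defer the proof. The exponent 2 is explained by the local Lorentz gauge \cite{TV}. We know of no published proof for the plane, nor of a result on how the optimum depends on the shape of the site.

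A second line of work uses cavities. Rakhubovsky and Vyatchanin \cite{RV} obtained an $\Omega^2$ response with resonant gain from two Fabry-Perot cavities in line, leaving the removal of laser noise open. Later collinear \cite{RV2} and planar \cite{TV} schemes were designed to remove the fluctuations of the pump wave. They cannot be DFIs in the strict sense, where local oscillators are noisy too: this follows from \cite{CK} and from Sec.~\ref{general}, respectively. Gefen \emph{et al.} \cite{Gefen} derived quantum precision limits and studied a triangular cavity, naming laser noise as the main remaining challenge. Proposals based on neutrons \cite{neutron} or on the transverse structure of a beam \cite{OAM} lie outside the model considered here.

In this paper we obtain the $\Omega^2$ response and the resonant gain together with exact cancellation of laser noise, using five platforms. The starting point is the planar square with a central mass of Ref.~\cite{CK}. We lift the central mass, add light paths along the diagonals, and allow the base to be any rectangle. There are then 20 signals and 20 noises, so counting predicts no noise-free channel, but symmetry provides one. We prove that the number of platforms is minimal and that the response is optimal, up to an absolute constant, for a site of any proportions.

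Section~\ref{simple} treats the detector without cavities. In Sec.~\ref{cavities} we add the cavities and compare the sensitivity with that of Ref.~\cite{RV}. Section~\ref{general} gives the limits for arbitrary configurations, and Sec.~\ref{conclusion} discusses the results. Longer derivations are in the Appendices.

\section{Round trip model without cavities}\label{simple}

We put $c=1$ and take all perturbations proportional to $e^{-i\Omega t}$. As in Refs.~\cite{CK,RV}, the optical elements are rigidly mounted on point-like platforms. Platform $I$ has mean position $\bx_I$, displacement $\bxi_I$ and clock error $\zeta_I$. If it carries a laser of frequency $\omega_0$, the phase noise of this laser is $\omega_0\zeta_I$.

In the transverse-traceless gauge the GW is $h\,e_{ij}\,e^{i\Omega\bk\cdot\bx}$. Here $\bk$ is a unit vector, and the real symmetric tensor $e$ has eigenvalues $1,-1,0$ and satisfies $e\bk=0$. We also use the tensor $\tilde e_{ij}=\epsilon_{ilm}k_le_{mj}$ of the other polarization, which has the same properties.

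For a link from $I$ to $J$ with length $L_{IJ}$ and direction $\bn$, the measured perturbation of the travel time is \cite{CK}
\begin{align}
\Delta_{IJ}&=\int_0^{L_{IJ}}e^{-i\Omega u}F(\bx_I+u\bn,\bn)\,du
+e^{-i\Omega L_{IJ}}(\bn\cdot\bxi_J+\zeta_J)-(\bn\cdot\bxi_I+\zeta_I),
\label{link}\\
F(\bx,\bn)&=\tfrac12h\,(\bn\cdot e\bn)\,e^{i\Omega\bk\cdot\bx}.\nonumber
\end{align}

Place the laser and the detectors on an apex platform $O=(0,0,H)$. Place mirrors on four base platforms $P=(\sigma_1a,\sigma_2b,0)$, where $\sigma_{1,2}=\pm1$. Put
\[
d=\sqrt{a^2+b^2},\qquad \ell=\sqrt{d^2+H^2},\qquad \chi_P=\sigma_1\sigma_2,
\qquad \langle f\rangle=\frac14\sum_P\chi_Pf_P .
\]
We use four families of round trips $O\to P\to P'\to O$, labelled by $s=|PP'|/2$:
\begin{itemize}
\item $s=a$: $P'$ is obtained from $P$ by reversing $\sigma_1$;
\item $s=b$: $P'$ is obtained by reversing $\sigma_2$;
\item $s=d$: $P'$ is the opposite corner;
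\item $s=0$: $P'=P$, so the light returns directly to $O$.
\end{itemize}
Each family has four members, one for each $P$. Let $\delta_{s,P}$ be the total delay of a trip, referred to the moment halfway through it. We measure $\Phi_s=\langle\delta_s\rangle$.

Let $\bu_P$ be the unit vector from $O$ to $P$, and let $\bv_P$ be the unit vector from $P'$ to $P$ (zero for $s=0$). By (\ref{link}) the noise in $\delta_{s,P}$ is
\begin{align*}
&e^{i\Omega s}(\bu_P+\bv_P)\cdot\bxi_P+e^{-i\Omega s}(\bu_{P'}+\bv_{P'})\cdot\bxi_{P'}\\
&\qquad-e^{i\Omega(\ell+s)}(\bu_P\cdot\bxi_O+\zeta_O)
-e^{-i\Omega(\ell+s)}(\bu_{P'}\cdot\bxi_O-\zeta_O).
\end{align*}
The base clocks do not appear. The apex displacement and the laser noise drop out of $\Phi_s$, because $\langle1\rangle=0$ and $\langle\bu\rangle=0$. Only three combinations of base displacements remain:
\[
\rho=\langle\bu\cdot\bxi\rangle,\qquad X=\langle\sigma_1\xi_1\rangle,\qquad Y=\langle\sigma_2\xi_2\rangle .
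\]
We have $\chi_{P'}=-\chi_P$ in the first two families and $\chi_{P'}=\chi_P$ in the others. Hence
\begin{align*}
\Phi_a^{\rm noise}&=2i(\rho+X)\sin\Omega a,&
\Phi_b^{\rm noise}&=2i(\rho+Y)\sin\Omega b,\\
\Phi_d^{\rm noise}&=2\Big(\rho+\frac{aX+bY}{d}\Big)\cos\Omega d,&
\Phi_0^{\rm noise}&=2\rho .
\end{align*}
These four signals contain three noises, all of which cancel in $C=\sum_sw_s\Phi_s$ with
\begin{equation}
w_a=\frac{\Omega a}{\sin\Omega a},\qquad w_b=\frac{\Omega b}{\sin\Omega b},\qquad
w_d=-\frac{i\Omega d}{\cos\Omega d},\qquad w_0=-i\Omega(a+b-d).
\label{weights}
\end{equation}
The cancellation is exact at all frequencies; near a pole the weights are rescaled by a common factor. As $\Omega\to0$ the weights tend to $1,1,0,0$, so they do not amplify the readout noise.

Now consider a GW with $\bk=(0,0,1)$ and $e_{12}=e_{21}=1$, which we call the axial wave. Here $F=hn_1n_2e^{i\Omega x_3}$, and the sides of the base give no signal. With
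\[
U_\pm=\int_0^\ell e^{i\Omega u(H/\ell\pm1)}du,\qquad \kappa=\frac{hab}{\ell^2},
\]
Eq.~(\ref{link}) gives
\begin{align*}
\Phi_s^{\rm gw}&=\kappa\,(e^{i\Omega s}U_+-e^{-i\Omega s}U_-)\qquad(s=a,b),\\
\Phi_d^{\rm gw}&=\kappa\,(e^{i\Omega d}U_++e^{-i\Omega d}U_-)+\frac{2hab\sin\Omega d}{\Omega d^2},\\
\Phi_0^{\rm gw}&=\kappa\,(U_++U_-).
\end{align*}
The terms in $U_++U_-$ cancel in $C$, leaving the exact response
\begin{align}
C&=2i\Omega hab\left[\Lambda M-\frac{\tan\Omega d}{\Omega d}\right],\label{exact}\\
\Lambda&=\frac\Omega2\,(a\cot\Omega a+b\cot\Omega b+d\tan\Omega d),\qquad
M=\frac{U_+-U_-}{i\Omega\ell^2}.\nonumber
\end{align}

For long waves, $\Omega\ell\ll1$, both $\Lambda$ and $\tan\Omega d/(\Omega d)$ equal $1+\Omega^2d^2/3+O(\Omega^4d^4)$, while
\[
M=1+\frac{2i\Omega H}{3}-\frac{\Omega^2(\ell^2+3H^2)}{12}+O(\Omega^3H\ell^2+\Omega^4\ell^4).
\]
Therefore, uniformly in the shape of the pyramid,
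\begin{equation}
C=-h\Omega^2ab\left[\frac{4H}{3}+\frac{i\Omega(\ell^2+3H^2)}{6}\right]
\big[1+O(\Omega^2\ell^2)\big].
\label{long}
\end{equation}
The leading term is $-h\Omega^2V_p$, where $V_p=4abH/3$ is the volume of the pyramid. For any direction and polarization (Appendix~\ref{appBound}),
\begin{equation}
C=\tfrac12h\Omega^2V_p\,(\tilde e_{11}-\tilde e_{22})+O(\Omega^3).
\label{pattern}
\end{equation}

At $H=0$ and $a=b$, Eq.~(\ref{long}) gives the cubic response of Ref.~\cite{CK}. Lifting the center multiplies that response by about $8H/(\Omega\ell^2)$, provided $\Omega\ell^2/8\ll H\ll\ell$. For $\ell=4$~km and $H=200$~m this factor is about 50 at 100~Hz and 500 at 10~Hz.

\section{Response of the pyramid with cavities}\label{cavities}

We now close every round trip with an input mirror on platform $O$. This produces six triangular cavities, each pumped in both directions, and four Fabry-Perot cavities. All are lossless and tuned to resonance. The input mirrors of family $s$ have amplitude reflectivity $r_s$.

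Family $s$ receives laser power $\PP_s$, which balanced beam splitters divide among its four members. The returning waves are recombined with signs $\chi_P$ at a dark port. Its phase quadrature is (Appendix~\ref{appCavity})
\begin{align}
o_s&=\frac{\psi_s^2-r_s}{1-r_s\psi_s^2}\,v_s+\sqrt{\frac{2\omega_0\PP_s}{\hbar}}\;\Gamma_s\Phi_s,
\label{port}\\
\Gamma_s&=\frac{(1+r_s)\psi_s}{1-r_s\psi_s^2},\qquad \psi_s=e^{i\Omega(\ell+s)}.\nonumber
\end{align}
The $v_s$ are independent vacuum quadratures with unit single-sided spectral density. Neither amplitude nor phase noise of the laser reaches this port. Local oscillator noise does not enter at first order either, because the port has no carrier.

The filtered sum
\begin{equation}
C_{\rm DFI}=\sum_s\sqrt{\frac{\hbar}{2\omega_0\PP_s}}\,\frac{w_s}{\Gamma_s}\,o_s
\end{equation}
thus consists of the GW signal $C$ and vacuum noise. We have assumed nothing about the origin of the $\bxi_I$, so motion driven by radiation pressure cancels too. The noise spectral density is $(\hbar/2\omega_0)\sum_s|w_s/\Gamma_s|^2/\PP_s$. At fixed total power $\PP$ it is smallest for $\PP_s\propto|w_s/\Gamma_s|$, which gives the strain sensitivity
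\begin{equation}
\sqrt{S_h}=\sqrt{\frac{\hbar}{2\omega_0\PP}}\;\frac{\sum_s|w_s/\Gamma_s|}{|C/h|}.
\label{Sh}
\end{equation}

Let all cavities have the same half bandwidth $\gamma=(1-r_s)/[2(\ell+s)]\ll1/\ell$. For the axial wave and $\Omega\ell^2\ll H$ we obtain
\begin{equation}
\sqrt{S_h}\simeq\sqrt{\frac{\hbar}{2\omega_0\PP}}\;
\frac{(2\ell+a+b)\sqrt{\gamma^2+\Omega^2}}{\Omega^2V_p}.
\label{Shapp}
\end{equation}
The benchmark used in Ref.~\cite{RV} is a single round trip between two masses. For separation $\ell$ it has $S_h^0=\hbar/(2\omega_0\PP\ell^2)$. With a square base, $H\ll\ell$ and $\gamma=\Omega$, our signal-to-noise ratio relative to it is
\begin{equation}
\sqrt{S_h^0/S_h}\simeq0.14\,\Omega H\sqrt{G_r}.
\label{ratio}
\end{equation}
Here we have allowed for a power recycling gain $G_r$. Recycling mirrors at the bright ports do not act on the dark-port modes, so they only replace $\PP$ by $G_r\PP$.

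Let us compare this with the layout of Ref.~\cite{RV}. It has three platforms at $x=0,\pm\ell$ and a normally incident GW, so that $F=h/2$. Substitution in (\ref{link}) shows that this GW produces exactly the same delays as the displacements and clock errors
\[
\xi(x)=\frac{h\sin\Omega x}{2\Omega},\qquad \zeta(x)=\frac{h(\cos\Omega x-1)}{2i\Omega}.
\]
Take any output that is free of displacements, and let $\mu_\pm$ be its couplings to the end clocks. Its GW signal must equal $(\mu_++\mu_-)\zeta(\ell)$. Suppose the lasers are independent and each end laser has fractional frequency noise $S_y$. The output noise is then at least $(|\mu_+|^2+|\mu_-|^2)S_y/\Omega^2$, so
\begin{equation}
S_h^{\rm line}\ge\frac{2S_y}{(1-\cos\Omega\ell)^2}\ge\frac{8S_y}{(\Omega\ell)^4}.
\label{floor}
\end{equation}
No choice of finesse, detuning or recycling lowers this floor. The pyramid has no such floor.

For example, take $\ell=4$~km, $H=200$~m, $\PP=100$~W at 1064~nm, $G_r=1$ and $\gamma=\Omega=2\pi\times100$~Hz. Equation~(\ref{Shapp}) gives $2\times10^{-17}\,{\rm Hz}^{-1/2}$, whatever the laser noise. To match this, the collinear detector would need $\sqrt{S_y}\lesssim6\times10^{-22}\,{\rm Hz}^{-1/2}$.

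The floor exists for ideal lasers too. Suppose all light produced on each end platform, including any local oscillator, comes from a coherent beam of power $\PP/2$. Its vacuum phase fluctuations give $S_y=\hbar\Omega^2/(\omega_0\PP)$, and (\ref{floor}) becomes $\sqrt{S_h^0/S_h^{\rm line}}\le\Omega\ell/4$. Without recycling, the ratio (\ref{ratio}) is smaller than this ideal value by a factor of order $H/\ell$. It exceeds it once $\sqrt{G_r}\gtrsim2\ell/H$.

\section{Noise exclusion in an arbitrary configuration}\label{general}

Consider any number of platforms joined by straight vacuum links. In the frames and clocks of the platforms, $h$, $\bxi_I$ and $\zeta_I$ change only the travel times. To first order, they therefore enter any output, with or without cavities, through a combination
\[
C=\sum_{I\ne J}c_{IJ}(\Omega)\,\Delta_{IJ}.
\]
We call it a DFI combination if it is independent of all $\bxi_I$ and $\zeta_I$.

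To compare detectors we normalize the response:
\begin{equation}
\GG=\frac{|C|}{|h|\,W},\qquad W=\sum_{I\ne J}|c_{IJ}| .
\end{equation}
If the links are read in single passes with optimally divided power $\PP$, the shot noise in $C$ is $\hbar W^2/(2\omega_0\PP)$. Then $S_h=\hbar/(2\omega_0\PP\GG^2)$, so $\GG$ is an effective arm length. A common resonant gain multiplies $C$ and $W$ alike and leaves $\GG$ unchanged.

Let all platforms lie in a box with sides $L_1\ge L_2\ge L_3\ge0$ and volume $V$. In Appendix~\ref{appBound} we prove that, \emph{for $\Omega L_1\le1$, every DFI combination and every incident wave satisfy}
\begin{equation}
\GG\le\Omega^2V+K\,\Omega^3L_1^3L_2,
\label{upper}
\end{equation}
\emph{where $K$ is an absolute constant.} The bound does not depend on the number of platforms. For $L_3=0$ it proves the planar limit announced in Refs.~\cite{CK,Chen}. For $L_2=L_3=0$ it gives zero, in agreement with Ref.~\cite{CK}.

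The pyramid with $2a=L_1$, $2b=L_2$ and $H=L_3$ fits in the box. It has $W\le3(|w_a|+|w_b|+|w_d|)+2|w_0|=6+O(\Omega L_1)$. Since $\ell\ge L_1/2$, Eq.~(\ref{long}) gives
\begin{equation}
\GG\ge[1-O(\Omega L_1)]\,\max\left\{\frac{\Omega^2V}{18},\ \frac{\Omega^3L_1^3L_2}{576}\right\}.
\label{lower}
\end{equation}
The two bounds match. For $\Omega L_1$ below an absolute constant, the supremum of $\GG$ over all detectors in the box and all waves obeys
\begin{equation}
\GG_{\max}\asymp\Omega^2L_1L_2\,\big(L_3+\Omega L_1^2\big),
\label{law}
\end{equation}
where $\asymp$ means equality up to absolute constant factors. A site of given length and width is thus effectively planar when $L_3\ll\Omega L_1^2$. For larger $L_3$ the best response grows in proportion to $L_3$.

For the axial wave the constants can be sharpened. We show in Appendix~\ref{appBound} that the term $\Omega^2V$ in (\ref{upper}) can then be replaced by
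\begin{equation}
\frac{\Omega^2V}{8}\left(1+\frac{L_3}{L_1}\right),
\label{sharp}
\end{equation}
and that eight platforms at the corners reach $\Omega^2V/8$ as $\Omega\to0$. The constant $1/8$ is therefore exact in the limit of a thin layer or a tunnel. There the pyramid attains at least $4/9$ of the best low-frequency response to this wave.

Finally, the number of platforms cannot be reduced. \emph{With four or fewer platforms, in any positions, DFI combinations have zero GW response except possibly on a discrete set of frequencies, which cannot accumulate at zero.} Counting alone cannot establish this, since the pyramid itself evades the count. A proof covering all special positions is given in Appendix~\ref{appFour}.

\section{Conclusion}\label{conclusion}

Five platforms are necessary and sufficient for broadband optical GW detection free of displacement and laser noise. They also suffice for the $\Omega^2$ response with resonant gain. The laser-noise floor (\ref{floor}) of the two-cavity detector is absent, and one platform fewer is needed than in the octahedron.

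The largest possible coefficient of $\Omega^2$ is set by the volume of the site, much as the Sagnac signal is set by an area. On the ground this costs a factor of order $H/\ell$ relative to a fully three-dimensional detector. By (\ref{upper}), no other arrangement of platforms avoids that cost.

The model is idealized. We have assumed exact symmetry and lossless optics, and have neglected rotations and internal deformations of the platforms. Unlike the octahedron of Ref.~\cite{Chen}, the pyramid needs several mirror faces on each platform. The sensitivity in our example is also far from that of operating observatories. Tolerances and the noise of such composite platforms remain to be studied.

\appendix

\section{Derivation of the dark-port signal}\label{appCavity}

Consider one member of a family, in the frame and clock of $O$. We drop the index $s$ and put $t=\sqrt{1-r^2}$. If the mean input amplitude is $A$, the mean circulating amplitude is $A_c=tA/(1-r)$. The small input, circulating, returning and output amplitudes obey
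\[
\alpha_c=t\alpha_{\rm in}+r\alpha_r,\qquad
\alpha_r=\psi^2\alpha_c+i\omega_0A_c\psi\,\delta_P,\qquad
\alpha_{\rm out}=t\alpha_r-r\alpha_{\rm in}.
\]
The factor $\psi$ refers the delay $\delta_P$ to the end of the trip. Solving, we find
\[
\alpha_{\rm out}=\frac{\psi^2-r}{1-r\psi^2}\,\alpha_{\rm in}+i\omega_0A\Gamma\,\delta_P .
\]

The four members have the same $A=\frac12\sqrt{\PP_s/\hbar\omega_0}$, $r$ and $\psi$. The laser feeds only the input mode $\frac12\sum_P\alpha_{{\rm in},P}$. The orthogonal mode $\frac12\sum_P\chi_P\alpha_{{\rm in},P}$ is in vacuum. The dark-port field $\alpha=\frac12\sum_P\chi_P\alpha_{{\rm out},P}$ contains this vacuum mode and the signal $2i\omega_0A\Gamma\Phi_s$. Its quadrature $[\alpha(\Omega)-\alpha^\dagger(-\Omega)]/(i\sqrt2)$ is (\ref{port}).

\section{Derivation of the bound on the response}\label{appBound}

\subsection{Null functions}

Call a function $f(\bx,\bn)$, with $|\bn|=1$, \emph{null} if every DFI combination satisfies
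\[
\sum_{I\ne J}c_{IJ}\int_0^{L_{IJ}}e^{-i\Omega u}f(\bx_I+u\bn,\bn)\,du=0 .
\]
Put $D=\bn\cdot\nabla$, and call $g=\zeta(\bx)+\bn\cdot\bxi(\bx)$ a \emph{gauge function}. Then $(D-i\Omega)g$ is null, because its link integrals are the noise terms of (\ref{link}).

Suppose $g$, $Dg$ and $D^2g$ are gauge functions and $D^3g=0$. Applying the last observation to $D^2g$, $Dg$ and $g$ in turn shows that $g$ itself is null for $\Omega\ne0$. Hence, for any constant vector $\bv$, the following functions are null:
\begin{equation}
|\bx|^2,\qquad \bn\cdot(\bv\times\bx),\qquad
2(\bv\cdot\bx)(\bn\cdot\bx)-(\bv\cdot\bn)|\bx|^2 .
\label{null}
\end{equation}
Indeed, their first derivatives $Dg$ are $2\bn\cdot\bx$, $0$ and $2\bv\cdot\bx$, and their second derivatives are $2$, $0$ and $2\bv\cdot\bn$.

Next take
\[
g_0=\frac h2\,e^{i\Omega\bk\cdot\bx}\Big[\bn\cdot e\bx+\frac{i\Omega}2(1-\bn\cdot\bk)\,\bx\cdot e\bx\Big].
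\]
Differentiation gives
\begin{equation}
F-(D-i\Omega)g_0=-\frac{h\Omega^2}{4}\,Q\,e^{i\Omega\bk\cdot\bx},\qquad
Q=(1-\bn\cdot\bk)^2\,\bx\cdot e\bx .
\label{LL}
\end{equation}
This is the familiar passage to the local Lorentz gauge \cite{Rakhmanov,TV}. By itself it yields only $\GG=O(\Omega^2L_1^3)$. We now adapt the gauge to the box $|x_i|\le L_i/2$.

\subsection{The leading term}

Write $f\sim f'$ if $f-f'$ is a combination of the functions (\ref{null}) and of $Dg$, with $g$ a polynomial gauge function of degree at most three in $\bx$. Below, $(i,j,l)$ is a permutation of $(1,2,3)$ and these indices are not summed implicitly. Applying $D$ to cubic monomials, with or without a factor $n_i$, gives
\begin{gather*}
n_ix_i^2\sim0,\qquad 2n_ix_ix_j\sim-n_jx_i^2,\qquad
n_1x_2x_3+n_2x_1x_3+n_3x_1x_2\sim0,\\
n_i^2x_i^2\sim n_in_jx_i^2\sim n_i^2x_ix_j\sim0,\\
n_i^2x_j^2\sim n_j^2x_i^2\sim-2n_in_jx_ix_j,\qquad
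n_i^2x_jx_l\sim n_jn_lx_i^2\sim-2n_in_jx_ix_l .
\end{gather*}
With $|\bx|^2=|\bn|^2|\bx|^2$, the first and third functions in (\ref{null}) then give
\begin{equation}
n_1^2x_2^2\sim-(n_1^2+n_2^2)x_3^2,\qquad n_jx_i^2\sim-n_jx_l^2 .
\label{extra}
\end{equation}

The part of $Q$ even in $\bn$ is $(\bn\cdot B\bn)(\bx\cdot e\bx)$, where $B=1+\bk\bk^T$. Before using (\ref{extra}), the coefficients of $n_i^2x_j^2$ and $n_i^2x_jx_l$ reduce, respectively, to
\begin{align*}
B_{ii}e_{jj}+B_{jj}e_{ii}-2B_{ij}e_{ij}&=-2e_{ll},\\
2(B_{ii}e_{jl}+B_{jl}e_{ii}-B_{ij}e_{il}-B_{il}e_{ij})&=4e_{jl}.
\end{align*}
Both equalities are components of $\sum\epsilon_{pmr}\epsilon_{qm'r'}B_{mm'}e_{rr'}=-2e_{pq}$. This identity is covariant under rotations, and it is immediate for $B={\rm diag}(1,1,2)$, $e={\rm diag}(1,-1,0)$.

The odd part of $Q$ is $-2(\bn\cdot\bk)\,\bx\cdot e\bx$. The coefficient of $n_jx_i^2$ reduces to $2(k_ie_{ij}-k_je_{ii})=2\epsilon_{lij}\tilde e_{li}$. The coefficient of $n_ix_jx_l$ is $\beta_i=\beta-4k_ie_{jl}$, with $\beta$ arbitrary. Since $|\beta_i-\beta_j|=4|\tilde e_{ll}|\le4$, we can choose $\beta$ so that all $|\beta_i|\le2$.

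We now use (\ref{extra}). We may also replace $x_j^2$ by $y_j=x_j^2-L_j^2/8$, because $n_p=Dx_p$ and $n_pn_q=D(n_px_q)$. The result is $Q\sim Q_0$, where
\begin{align}
Q_0={}&\beta_1n_1x_2x_3+\beta_2n_2x_1x_3+\beta_3n_3x_1x_2
+4e_{23}n_1^2x_2x_3+4n_3(\tilde e_{12}+e_{13}n_1)\,y_2\nonumber\\
&+2n_1\big[2\tilde e_{23}+(e_{33}-e_{22})n_1\big]y_3
+2n_2\big[2e_{12}n_1-2\tilde e_{13}+(e_{33}-e_{11})n_2\big]y_3 .
\label{Q0}
\end{align}

For every segment in the box,
\[
\Big|\int x_2x_3\,dx_1\Big|+\Big|\int x_1x_3\,dx_2\Big|+\Big|\int x_1x_2\,dx_3\Big|\le\frac V4 .
\]
To see this, note that for each $m$ the integrals are linear in the pair of $m$th coordinates of the endpoints. The left side is convex in each pair, so its maximum is attained with both endpoints at corners. It equals $V/4$ for an edge, $0$ for a face diagonal, and $V/4$ for a body diagonal.

For the remaining terms we use $\int|n_i|\,du\le L_i$, $|y_j|\le L_j^2/8$ and $L_1\ge L_2\ge L_3$. This gives
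\begin{align}
\frac1V\Big|\int Q_0\,du\Big|
&\le\frac12+|e_{23}|+\frac{|e_{12}|+|e_{13}|}2
+\frac{|\tilde e_{12}|+|\tilde e_{13}|+|\tilde e_{23}|}2
+\frac{|e_{33}-e_{22}|+|e_{33}-e_{11}|}4\nonumber\\
&\le\frac12+\sqrt{\frac32}+\frac{\sqrt3}2+1<4 .
\label{Qbound}
\end{align}
In the second line we used $|e_{ii}|\le1$, $\sum_{i<j}e_{ij}^2\le1$ and $\sum_{i<j}\tilde e_{ij}^2\le1$.

For the axial wave $\tilde e={\rm diag}(-1,1,0)$. Only the $\beta_i$ terms and $4n_1n_2y_3$ survive in (\ref{Q0}), so
\begin{equation}
\Big|\int Q_0\,du\Big|\le\frac V2+\frac{L_2L_3^2}{2}.
\label{Qaxial}
\end{equation}

\subsection{The remainder}

In this subsection $\Omega L_1\le1$ and all implied constants are absolute. We have shown that $Q-Q_0-Dg$ is null for a polynomial gauge function $g$ whose coefficients of degree $m$ are $O(L_1^{3-m})$. Up to a null function, therefore,
\[
Qe^{i\Omega\bk\cdot\bx}=Q_0+R,\qquad R=i\Omega g+Q\,(e^{i\Omega\bk\cdot\bx}-1).
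\]
In the box, and for $|\bn|\le1$, the quantities $R$, $L_1\nabla_{\bx}R$ and $\nabla_{\bn}R$ are $O(\Omega L_1^3)$.

We remove $R$ exactly on the long axis, whose unit vector is $\hat\bx_1$. Solve
\[
\pm f_\pm'(x_1)-i\Omega f_\pm(x_1)=R(x_1\hat\bx_1,\pm\hat\bx_1),\qquad f_\pm(0)=0 .
\]
Then $f_\pm=O(\Omega L_1^4)$, so $\Omega f_\pm$ and $f_\pm'$ are $O(\Omega L_1^3)$. Define the gauge function $g_1=\frac12(1+n_1)f_++\frac12(1-n_1)f_-$, and put $R_1=R-(D-i\Omega)g_1$.

The function $R_1$ vanishes when $\bx$ is on the axis and $\bn=\pm\hat\bx_1$. Let $\perp$ denote components transverse to the axis. Then $\nabla_{\bx_\perp}R_1=O(\Omega L_1^2)$ and $\nabla_{\bn}R_1=O(\Omega L_1^3)$. Every unit vector $\bn$ is within $\sqrt2\,|\bn_\perp|$ of $\hat\bx_1$ or $-\hat\bx_1$, so
\[
R_1=O\big(\Omega L_1^2|\bx_\perp|+\Omega L_1^3|\bn_\perp|\big).
\]
On any link, $\int|\bx_\perp|\,du=O(L_1L_2)$ and $\int|\bn_\perp|\,du\le\sqrt2L_2$. Hence $\int|R_1|\,du=O(\Omega L_1^3L_2)$.

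Equation~(\ref{Q0}) also gives $\int|Q_0|\,du=O(V)$. Omitting $e^{-i\Omega u}$ from the integral of $Q_0$ therefore costs $O(\Omega L_1V)$, which is again $O(\Omega L_1^3L_2)$. Summing (\ref{LL}) over links, we obtain
\[
\GG\le\frac{\Omega^2}{4}\max_{\rm links}\Big|\int Q_0\,du\Big|+O(\Omega^3L_1^3L_2).
\]
With (\ref{Qbound}) this proves (\ref{upper}), and with (\ref{Qaxial}) it proves (\ref{sharp}).

\subsection{The pyramid and the box}

For a fixed configuration with weights analytic at $\Omega=0$, Eq.~(\ref{LL}) gives
\begin{equation}
C=-\frac{h\Omega^2}{4}\sum_{I\ne J}c_{IJ}(0)\int Q\,du+O(\Omega^3).
\label{lead}
\end{equation}

For the pyramid the weights at $\Omega=0$ are those of $\Phi_a+\Phi_b$. Each face is traversed in both directions with opposite signs, so only the odd part of $Q$ contributes. By Stokes' theorem its circulation around a triangle is $4\mathbf A\cdot\tilde e\,\bx_c$, where $\mathbf A$ is the vector area and $\bx_c$ the centroid. For the two families,
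\begin{align*}
s=a:&\quad \mathbf A=(0,\sigma_1aH,\sigma_1\sigma_2ab),& \bx_c&=\tfrac13(0,2\sigma_2b,H),\\
s=b:&\quad \mathbf A=-(\sigma_2bH,0,\sigma_1\sigma_2ab),& \bx_c&=\tfrac13(2\sigma_1a,0,H).
\end{align*}
Since $\tilde e$ is traceless, both give $\langle4\mathbf A\cdot\tilde e\,\bx_c\rangle=V_p(\tilde e_{22}-\tilde e_{11})$. This proves (\ref{pattern}).

Now put eight platforms at $(\sigma_1a_1,\sigma_2a_2,\sigma_3a_3)$, where $a_i=L_i/2>0$. Let $\langle\cdot\rangle$ denote the average over them with signs $\sigma_1\sigma_2\sigma_3$. Let $E_i$ be this average of the one-way delays along the edges that reverse $\sigma_i$. Let $E_{ij}$ be the same for the face diagonals that reverse $\sigma_i$ and $\sigma_j$. All delays are referred to the midpoints of the links. With $X_i=\langle\sigma_i\xi_i\rangle$, $Z=\langle\zeta\rangle$ and $d_{ij}^2=a_i^2+a_j^2$,
\begin{align*}
E_i^{\rm noise}&=2iX_i\sin\Omega a_i-2Z\cos\Omega a_i,\\
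E_{ij}^{\rm noise}&=2\,\frac{a_iX_i+a_jX_j}{d_{ij}}\cos\Omega d_{ij}-2iZ\sin\Omega d_{ij}.
\end{align*}
The map from $(X_1,X_2,X_3,Z)$ to $(E_3,E_{12},E_{13},E_{23})$ is invertible at $\Omega=0$, and hence nearby. The noise couplings of $E_1-E_3$ are $O(\Omega)$. They can therefore be cancelled exactly by adding $O(\Omega)$ multiples of these four signals. The resulting DFI combination has $W=2+O(\Omega)$.

For the axial wave $Q=2(1-n_3)^2x_1x_2$. The average $\langle\int Q\,du\rangle$ is $0$ for $E_1$ and $V$ for $E_3$. By (\ref{lead}), $\GG=\Omega^2V/8+O(\Omega^3)$.

\section{Proof that four platforms do not suffice}\label{appFour}

We may assume that there are exactly four distinct platforms, since unused ones can be added. If they are collinear, the response vanishes at all frequencies \cite{CK}. If exactly three are collinear, the links between the outer two are identically sums of delayed links through the middle one, and we delete them. We show that the remaining links admit no nonzero DFI combination outside a discrete set of frequencies.

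The matrix of noise couplings is an entire function of $\Omega$. If its rows are independent at one frequency, some maximal minor is a nonzero entire function, and the claim follows. Otherwise there are DFI combinations with $W=1$ at frequencies $\Omega_m\to0$, $\Omega_m\ne0$. A subsequence of their weights converges to some $c_{IJ}$, not all zero. Put
\[
p_{IJ}=c_{IJ}+c_{JI},\qquad q_{IJ}=c_{IJ}-c_{JI}.
\]
In the limit, cancellation of displacements and clock errors requires
\begin{equation}
\sum_Jp_{IJ}\bn_{IJ}=0,\qquad \sum_Jq_{IJ}=0\qquad\text{for each }I.
\label{static}
\end{equation}

Thus $q$ is a conserved flow. We write it as a sum of circulations $q_T$ around the triangles $T$ that contain one fixed platform joined to all the others. Let $\mathbf A_T$ and $\bx_T$ be their vector areas and centroids.

The functions (\ref{null}) do not depend on $\Omega$, so the limiting weights still annihilate their link integrals. The last two are line integrals of vector fields with curls $2\bv$ and $4\bv\times\bx$. Therefore
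\begin{equation}
\sum_{I<J}p_{IJ}\int|\bx|^2du=0,\qquad
\sum_Tq_T\mathbf A_T=0,\qquad
\sum_Tq_T\,\bx_T\times\mathbf A_T=0 .
\label{moments}
\end{equation}
We check in three cases that (\ref{static}) and (\ref{moments}) force $p=q=0$, which is a contradiction.

\emph{The platforms are not coplanar.} The three edges at each vertex are independent, so $p=0$. The three vectors $\mathbf A_T$ are independent, so $q=0$.

\emph{Exactly three platforms are collinear.} Each of the outer two has just two edges, which are not parallel. Thus $p$ vanishes on these four edges, and then on the fifth. There are two triangles, with nonzero areas and different centroids, so (\ref{moments}) gives $q=0$.

\emph{The platforms are coplanar and no three are collinear.} Choose the origin in their plane. The triangle omitting platform $I$ has centroid $(\sum_J\bx_J-\bx_I)/3$. The three centroids are therefore not collinear, and (\ref{moments}) gives $q=0$.

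Up to scale there is a unique nonzero real solution of $\sum\lambda_I=0$, $\sum\lambda_I\bx_I=0$, and all its entries are nonzero. As is standard in rigidity theory, (\ref{static}) implies
\[
p_{IJ}=\nu\,\lambda_I\lambda_JL_{IJ}
\]
for some $\nu$. Indeed, this expression solves (\ref{static}), and a solution vanishing on one edge vanishes on all.

Introduce the $2\times2$ matrix $\Theta=\sum_I\lambda_I\bx_I\bx_I^T$. Then
\begin{align*}
\sum_{I<J}p_{IJ}\int|\bx|^2du
&=\frac\nu6\sum_{I,J}\lambda_I\lambda_J|\bx_I-\bx_J|^2
\big(|\bx_I|^2+\bx_I\cdot\bx_J+|\bx_J|^2\big)\\
&=\frac\nu3\big[({\rm tr}\,\Theta)^2-{\rm tr}\,\Theta^2\big]=\frac{2\nu}3\det\Theta .
\end{align*}
Suppose $\Theta\bv=0$ for a nonzero vector $\bv$ in the plane. The numbers $\lambda_I(\bv\cdot\bx_I)$ then satisfy the same equations as the $\lambda_I$. By uniqueness $\bv\cdot\bx_I$ is independent of $I$, so the platforms are collinear, contrary to assumption. Hence $\det\Theta\ne0$, and (\ref{moments}) gives $\nu=0$. This completes the proof.

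\begin{thebibliography}{99}
\bibitem{KC} S. Kawamura and Y. Chen, Phys. Rev. Lett. \textbf{93}, 211103 (2004).
\bibitem{CK} Y. Chen and S. Kawamura, Phys. Rev. Lett. \textbf{96}, 231102 (2006), arXiv:gr-qc/0504108.
\bibitem{Chen} Y. Chen \emph{et al.}, Phys. Rev. Lett. \textbf{97}, 151103 (2006), arXiv:gr-qc/0603054.
\bibitem{Kokeyama} K. Kokeyama \emph{et al.}, arXiv:0906.1120 (2009).
\bibitem{OGO} Y. Wang \emph{et al.}, arXiv:1306.3865 (2013).
\bibitem{TV} S. P. Tarabrin and S. P. Vyatchanin, arXiv:0904.3296 (2009).
\bibitem{RV} A. A. Rakhubovsky and S. P. Vyatchanin, arXiv:0807.3824 (2008).
\bibitem{RV2} A. A. Rakhubovsky and S. P. Vyatchanin, arXiv:0811.3297 (2008).
\bibitem{Gefen} T. Gefen, R. Tarafder, R. X. Adhikari and Y. Chen, Phys. Rev. Lett. \textbf{132}, 020801 (2024).
\bibitem{neutron} A. Nishizawa \emph{et al.}, arXiv:2112.11982 (2021).
\bibitem{OAM} H. Wu, X. Fan and L. Chen, arXiv:2610.21112 (2026).
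\bibitem{Rakhmanov} M. Rakhmanov, Phys. Rev. D \textbf{71}, 084003 (2005).
\end{thebibliography}

\end{document}
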